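\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=black}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\def\cT{{\mathcal T}}
\def\cO{{\mathcal O}}
\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\rH{{\mathrm H}}
\def\Pic{\mathrm{Pic}}
\def\Gal{\mathrm{Gal}}
\def\Tan{\mathrm{Tan}}

\title[Universal torsors and quadrilaterals of lines]{Rationality of universal torsors over quartic del Pezzo surfaces via a quadrilateral of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Tschinkel and Zhang showed that, in characteristic zero, a universal torsor over a quartic del Pezzo surface is rational as soon as it has a rational point. We give a short elementary proof, based on a system of linear equations attached to a quadrilateral of lines. It works over every field and starts from any rational point of the torsor.
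\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

Let $\cT\to S$ be a universal torsor over a smooth del Pezzo surface, defined over a field $k$. Colliot-Th\'el\`ene and Sansuc asked whether the existence of a $k$-point on $\cT$ forces $\cT$ to be $k$-rational \cite[Section 2.8]{CTS}. In degree 4 and characteristic zero, this was proved by Tschinkel and Zhang \cite[Theorem 1.1]{TZ}. We give a simpler proof of their theorem, which also removes the assumption on the characteristic:

\begin{theo}[Theorem~\ref{thm:precise}]
\label{thm:main}
Over an arbitrary field $k$, every universal torsor $\cT$ over a quartic del Pezzo surface with $\cT(k)\neq\varnothing$ is $k$-rational.
\end{theo}

The case of surfaces with a conic bundle over $k$ goes back to \cite{CTSk}; see also \cite{BCTSSD}, where rationality of torsors was used to construct stably rational nonrational varieties. The general case is the main step in the construction of stably rational smooth cubic threefolds in \cite{TZ}. In degrees 1 and 2, the question has a negative answer \cite[Corollary 1.5]{STZ}.

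The construction in \cite{TZ} maps $\cT$ to $\bA^{16}$, using the equations of the 16 lines of $S$, and then projects from a tangent space. The proof that this projection is birational has four inputs:
\begin{itemize}
\item the presentation of the Cox ring by 20 quadrics \cite{BP};
\item rank computations with their $20\times 16$ Jacobian matrix, which show that the projectivized image has one apparent double point;
\item the theorem that a general tangential projection of such a variety is birational \cite{CMR}, \cite{CR};
\item Zariski density of $\cT(k)$, obtained from unirationality and $R$-equivalence, which is needed to find a general $k$-point.
\end{itemize}

We use the same map, but none of these inputs. The argument is as follows:
\begin{itemize}
\item a tangential projection of a variety lying on quadrics is birational onto its image if a certain linear system has only the obvious solutions (Proposition~\ref{prop:criterion});
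\item the N\'eron-Severi torus degenerates \emph{every} point of $\cT$ to a vector with two nonzero coordinates, indexed by opposite sides of a quadrilateral of lines;
\item in the limit, each equation has at most two terms, and the system is solved by inspection (Lemma~\ref{lemm:limit}).
\end{itemize}

Besides the map, we owe to Tschinkel and Zhang the choice of the two vectors in Lemma~\ref{lemm:limit}: up to scaling of coordinates, they are the test points in the proof of \cite[Lemma 3.2]{TZ}, which also uses polar forms and semicontinuity. The quadrics in Lemma~\ref{lemm:quadrics} are among the relations of Batyrev and Popov \cite{BP}; we need neither their coefficients nor any statement on generation. Proposition~\ref{prop:criterion} is a variant of the classical observation that quadrics containing the center of a projection impose linear conditions on its fibers, as in the rationality of an intersection of two quadrics containing a line, see, e.g., \cite[Section 2]{CTSSD}.

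Section~\ref{sect:gen} fixes notation and proves the criterion. Section~\ref{sect:rat} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sect:appl} two consequences.

\section{Generalities}
\label{sect:gen}

Let $k$ be a field, $k^s\subseteq\bar k$ its separable and algebraic closures, and $\mathfrak g=\Gal(k^s/k)$. A bar denotes extension of scalars to $\bar k$. From now on, $S$ is a quartic del Pezzo surface over $k$.

\subsection*{Lines and rulings}
Over $k^s$, the surface $S$ is the blowup of $\bP^2$ in five rational points $p_1,\ldots,p_5$, no three of them collinear, see \cite[Section 9.4]{Poonen}. In particular, $\Pic(S_{k^s})=\Pic(\bar S)$, with basis the hyperplane class $H$ of $\bP^2$ and the exceptional curves $E_1,\ldots,E_5$.

The 16 \emph{lines} are the $E_i$, the transforms $L_{ij}=L_{ji}$ of the lines $p_ip_j$, and the transform $Q$ of the conic through all five points. Each line $L$ satisfies
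$$
L^2=K_S\cdot L=-1,\qquad \dim \rH^0(\bar S,\cO(L))=1.
$$
The 10 \emph{rulings} are the complete pencils given by lines through $p_i$, and by conics through the four points other than $p_i$. Each has four reducible members, which are pairwise disjoint:
\begin{itemize}
\item $L_{ij}+E_j$, with $j\neq i$, in the first case;
\item $Q+E_i$ and $L_{ab}+L_{cd}$, with $\{a,b,c,d,i\}=\{1,\ldots,5\}$, in the second.
\end{itemize}
Two distinct lines meet if and only if their sum appears in this list.

\subsection*{Universal torsors}
The N\'eron-Severi torus $T$ is the $k$-torus with character module $\Pic(\bar S)$. We write $\chi_D$ for the character attached to a class $D$. A $T$-torsor $\xi:\cT\to S$ is \emph{universal} if the decomposition into eigensheaves of $\bar T$ has the form
\begin{equation}
\label{eqn:weights}
\xi_*\cO_{\bar\cT}\simeq\bigoplus_{D\in\Pic(\bar S)}\cO(D),
\end{equation}
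with $\cO(D)$ of weight $\chi_D$; see \cite[Section 2]{CTS}. The opposite sign convention only inverts the action of $T$. Thus $\cT$ is smooth and geometrically integral, of dimension $2+6=8$, and sections of $\cO(D)$ are the same as functions of weight $\chi_D$ on $\bar\cT$.

\subsection*{Tangential projections}
Let $V$ and $W$ be finite-dimensional vector spaces over $\bar k$. Let $R:V\to W$ be a map whose components are quadratic forms, and
$$
B(v,w)=R(v+w)-R(v)-R(w)
$$
its polarization. For $u,x\in V$, define the vector space
$$
\Sigma(u,x)=\{(v,w)\in V\oplus V \mid B(u,v)=0,\ \ B(x,v)=B(u,w)\}.
$$
It is the kernel of a matrix depending linearly on $(u,x)$, so its dimension is upper semicontinuous. We regard the Zariski tangent space $\Tan_u(X)$ of a subvariety $X\subset V$ as a vector subspace of $V$.

\begin{prop}
\label{prop:criterion}
Let $X\subset V$ be an integral closed subvariety of dimension $n$, not a vector subspace, on which $R$ vanishes. Let $u\in X$ be nonzero, and assume that
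$$
\dim\Sigma(u,x)\le n+1\quad\text{for some } x\in X.
$$
Then $X$ is smooth at $u$, and the projection
$$
\pi:X\to V/\Tan_u(X)
$$
is birational onto the closure of its image.
\end{prop}

\begin{proof}
Put $N=\ker B(u,\cdot)$. It contains $\Tan_u(X)$, which has dimension at least $n$. Since $B(u,u)=2R(u)=0$, we have, for all $x$,
\begin{equation}
\label{eqn:obvious}
\Sigma(u,x)\supseteq (0\oplus N)\oplus \bar k\cdot(u,x).
\end{equation}
The assumption therefore gives $N=\Tan_u(X)$ and $\dim N=n$, so $X$ is smooth at $u$. By semicontinuity, \eqref{eqn:obvious} is an equality for general $x\in X$. A general $x$ also satisfies $B(u,x)\ne0$, since otherwise $X=N$. Fix such an $x$.

By smoothness, every $v\in N$ extends to a point $u+\epsilon v+\epsilon^2w$ of $X$ over $\bar k[\epsilon]/(\epsilon^3)$. Applying $R$ and taking the coefficient of $\epsilon^2$, we get $R(v)+B(u,w)=0$. Hence
\begin{equation}
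\label{eqn:second}
R|_N\equiv0 \pmod{B(u,V)}.
\end{equation}
As $\bar k$ is infinite, this is an identity of polynomial maps.

The fiber of $\pi$ through $x$ is a translate of the scheme
$$
Z=\{v\in N\mid x+v\in X\}.
$$
On $Z$ we have $R(x+v)=0$, that is,
\begin{equation}
\label{eqn:fiber}
B(x,v)+R(v)=0.
\end{equation}
By \eqref{eqn:second}, $Z$ satisfies the \emph{linear} equations $B(x,v)\equiv 0$ modulo $B(u,V)$. Their solutions in $N$ are the first components of the elements of $\Sigma(u,x)$, and these form the line $\bar ku$, by equality in \eqref{eqn:obvious}. So $Z$ is a subscheme of this line. For $v=cu$, equation \eqref{eqn:fiber} reads $cB(x,u)=0$, which gives $c=0$.

Thus the fiber of $\pi$ through a general point of $X$ is a single reduced point. It follows that $\pi$ is generically finite and separable, of degree one onto its image.
\end{proof}

\section{Rationality of universal torsors}
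\label{sect:rat}

Let $\xi:\cT\to S$ be a universal torsor. For each line $L$, choose a nonzero section $s_L$ of $\cO(L)$. This is a function of weight $\chi_L$ on $\bar\cT$, vanishing exactly over $L$. Let $V=\bar k^{16}$, with coordinates $v_L$ indexed by the lines, and put
$$
\iota=(s_L)_L:\bar\cT\to V.
$$
Let $X\subset V$ be the closure of the image. It is stable under the action of $\bar T$ on $V$ given by $(gv)_L=\chi_L(g)v_L$.

\begin{lemm}
\label{lemm:model}
The morphism $\iota:\bar\cT\to X$ is birational, and $X$ spans $V$. There is a $k$-structure on the vector space $V$ for which $\iota$ and $X$ are defined over $k$.
\end{lemm}

\begin{proof}
The three products $s_{L_{ij}}s_{E_i}s_{E_j}$, $1\le i<j\le3$, form a basis of $\rH^0(\bar S,\cO(H))$, so their ratios generate $\bar k(S)$. The lines generate $\Pic(\bar S)$, so every rational section of every $\cO(D)$ is the product of an element of $\bar k(S)$ and a Laurent monomial in the $s_L$. By \eqref{eqn:weights}, the $s_L$ generate the field $\bar k(\cT)$. They are linearly independent, since their weights are distinct. This proves the first assertion.

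The torus $T$ splits over $k^s$, so the $s_L$ may be chosen over $k^s$. The group $\mathfrak g$ permutes the classes of lines, and hence the weight spaces $k^ss_L$. By Galois descent for vector spaces, the span of the $s_L$ has a basis of functions defined over $k$. This basis gives the required $k$-structure.
\end{proof}

The lines $E_1,L_{12},E_2,Q$, in this cyclic order, form a quadrilateral; we call them the \emph{sides}. Each of the other 12 lines meets exactly one side:
\begin{equation}
\label{eqn:table}
\begin{array}{c|c|c}
\text{side}&\text{sides it meets}&\text{other lines it meets}\\
\hline
E_1&L_{12},\ Q&L_{13},\ L_{14},\ L_{15}\\
E_2&L_{12},\ Q&L_{23},\ L_{24},\ L_{25}\\
L_{12}&E_1,\ E_2&L_{34},\ L_{35},\ L_{45}\\
Q&E_1,\ E_2&E_3,\ E_4,\ E_5
\end{array}
\end{equation}

\begin{lemm}
\label{lemm:quadrics}
Let $L$ and $M$ be distinct lines that meet, at least one of them a side. Then $X$ lies in the zero locus of a quadratic form
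$$
R_{L,M}(v)=v_Lv_M-\alpha\, v_{L'}v_{M'}-\beta\, v_{L''}v_{M''},\qquad \alpha,\beta\in\bar k,
$$
where $L'+M'$ and $L''+M''$ are members of the ruling $|L+M|$ having no side as a component.
\end{lemm}

\begin{proof}
The four reducible members of $|L+M|$ are pairwise disjoint, while among any three sides there are two that meet. So at least two reducible members, $L'+M'$ and $L''+M''$, have no side as a component. The sections $s_{L'}s_{M'}$ and $s_{L''}s_{M''}$ form a basis of the two-dimensional space $\rH^0(\bar S,\cO(L+M))$. Express $s_Ls_M$ in this basis.
\end{proof}

Choose one such form for each pair $\{L,M\}$. Let $R=(R_{L,M})$, and define $B=(B_{L,M})$ and $\Sigma$ as in Section~\ref{sect:gen}. We need two properties of these forms. First, $R_{L,M}$ has weight $\chi_{L+M}$, so that
\begin{equation}
\label{eqn:equivariance}
\Sigma(gu,gx)=g\,\Sigma(u,x),\qquad g\in T(\bar k).
\end{equation}
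Second, if the \emph{support} $\{L\mid y_L\neq0\}$ of a vector $y\in V$ consists of sides, then the terms involving $\alpha$ and $\beta$ drop out of the polar form:
\begin{equation}
\label{eqn:polar}
B_{L,M}(y,v)=y_Lv_M+y_Mv_L,\qquad v\in V.
\end{equation}

\begin{lemm}
\label{lemm:limit}
Let $y,z\in V$ have supports $\{E_1,E_2\}$ and $\{L_{12},Q\}$, respectively. Then
$$
\dim\Sigma(y,z)\le9.
$$
\end{lemm}

\begin{proof}
We use \eqref{eqn:table} and \eqref{eqn:polar}. For $i=1,2$ and a line $M\ne E_i$ meeting $E_i$, we have $B_{E_i,M}(y,v)=y_{E_i}v_M$. Thus every $v\in\ker B(y,\cdot)$ has $v_M=0$ for the eight lines
$$
M=L_{12},\ Q,\ L_{13},\ L_{14},\ L_{15},\ L_{23},\ L_{24},\ L_{25}.
$$
In particular, $\dim\ker B(y,\cdot)\le8$.

Let $(v,w)\in\Sigma(y,z)$, so that these eight coordinates of $v$ vanish. Among the components of the equation $B(z,v)=B(y,w)$ are
\begin{align*}
z_{L_{12}}v_M&=0, && M=L_{34},\ L_{35},\ L_{45},\\
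z_Qv_M&=0, && M=E_3,\ E_4,\ E_5,\\
z_Qv_M&=y_Mw_Q, && M=E_1,\ E_2.
\end{align*}
Hence $v=(w_Q/z_Q)\,y$. The linear map $(v,w)\mapsto v$ on $\Sigma(y,z)$ therefore has rank at most 1, and its kernel is $0\oplus\ker B(y,\cdot)$.
\end{proof}

\begin{theo}
\label{thm:precise}
Let $t\in\cT(k)$ be any point, and $u=\iota(t)$. Then $X$ is smooth at $u$, and the composite
$$
\cT\stackrel{\iota}{\longrightarrow}X\longrightarrow V/\Tan_u(X)\simeq\bA^8
$$
is a birational morphism defined over $k$. In particular, $\cT$ is $k$-rational.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm:model}, $u$ is a $k$-point of $X$, so that $\Tan_u(X)$ and the composite are defined over $k$. Smoothness and birationality can be checked over $\bar k$. The curves $E_1,\ldots,E_5$ are pairwise disjoint, so we may number them in such a way that $\xi(t)\notin E_1\cup E_2$. Then $u_{E_1}u_{E_2}\neq0$.

For disjoint lines $A$ and $A'$, the linear form $D\mapsto D\cdot(A+A'-K_S)$ on $\Pic(\bar S)$ defines a one-parameter subgroup $\lambda_{A,A'}:\bG_m\to\bar T$. It acts on $V$ by
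$$
v_L\mapsto c^{\,1+L\cdot A+L\cdot A'}\,v_L,\qquad c\in\bar k^\times.
$$
The exponent is zero for $L=A,A'$, and positive for all other lines. Therefore $\lim_{c\to0}\lambda_{A,A'}(c)v$ exists for every $v\in V$, and is obtained by keeping $v_A$ and $v_{A'}$ and setting the other coordinates to zero. If $v\in X$, then the limit lies in $X$.

Applying this to the pair $L_{12},Q$ and a general point of $X$, we obtain $z\in X$ with support $\{L_{12},Q\}$. With $\lambda=\lambda_{E_1,E_2}$, the vector
$$
y=\lim_{c\to0}\lambda(c)u
$$
has support $\{E_1,E_2\}$. By Lemma~\ref{lemm:limit} and semicontinuity, there is a $c\in\bar k^\times$ with $\dim\Sigma(\lambda(c)u,z)\le9$. By \eqref{eqn:equivariance},
$$
\dim\Sigma(u,x)\le9,\qquad\text{where } x=\lambda(c)^{-1}z\in X.
$$
By Lemma~\ref{lemm:model}, $X$ has dimension 8 and spans $V$, so it is not a vector subspace. Proposition~\ref{prop:criterion} now shows that $X$ is smooth at $u$ and maps birationally onto a closed subvariety of $V/\Tan_u(X)$. This space has dimension $16-8=\dim X$, so the subvariety is the whole space.
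\end{proof}

\section{Applications}
\label{sect:appl}

The applications in \cite{TZ} rest on the following statement, proved there in characteristic zero \cite[Corollary 4.3]{TZ}. Its deduction from the rationality of the torsor is that of \cite[Proposition 3]{BCTSSD}.

\begin{coro}
\label{coro:stable}
Over an arbitrary field $k$, a quartic del Pezzo surface $S$ with a $k$-point is stably rational, provided $\Pic(\bar S)\oplus\mathsf P\simeq\mathsf P'$ for some permutation $\mathfrak g$-modules $\mathsf P,\mathsf P'$ of finite rank.
\end{coro}

\begin{proof}
There is a universal torsor $\cT$ with trivial fiber over the given $k$-point \cite[Sections 2.2 and 2.3]{CTS}, and it is $k$-rational by Theorem~\ref{thm:precise}. The tori $P$ and $P'$ dual to $\mathsf P$ and $\mathsf P'$ are open subsets of affine spaces over $k$, and $T\times P\simeq P'$. Shapiro's lemma and Hilbert's Theorem 90 give $\rH^1(k(S),P')=0$, and hence $\rH^1(k(S),T)=0$. Thus $\cT$ is $k$-birational to $S\times T$, and $S\times P'$ is $k$-birational to the $k$-rational variety $\cT\times P$.
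\end{proof}

\begin{rema}
Since the point $t$ in Theorem~\ref{thm:precise} is arbitrary, it may be taken to be a fixed point of a group action. Let $k=\bar k$, and suppose that the action of a finite group $G$ on $S$ lifts to an action on $\cT$ which normalizes $T$ and fixes $t$. Then $G$ permutes the spaces $ks_L$, and so acts linearly on $V$, preserving $X$ and $u$. Theorem~\ref{thm:precise} gives an equivariant birational morphism from $\cT$ to the representation $V/\Tan_u(X)$. In \cite[Section 6]{TZ}, birationality of a projection of this kind is verified for one action by exhibiting its inverse.
\end{rema}

\begin{thebibliography}{BCTSSD85}

\bibitem[BCTSSD85]{BCTSSD}
A.~Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and P.~Swinnerton-Dyer.
\newblock Vari\'et\'es stablement rationnelles non rationnelles.
\newblock {\em Ann. of Math. (2)}, 121(2):283--318, 1985.

\bibitem[BP04]{BP}
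V.~V. Batyrev and O.~N. Popov.
\newblock The {C}ox ring of a del {P}ezzo surface.
\newblock In {\em Arithmetic of higher-dimensional algebraic varieties}, volume 226 of {\em Progr. Math.}, pages 85--103. Birkh\"auser, 2004.

\bibitem[CMR04]{CMR}
C.~Ciliberto, M.~Mella, and F.~Russo.
\newblock Varieties with one apparent double point.
\newblock {\em J. Algebraic Geom.}, 13(3):475--512, 2004.

\bibitem[CR06]{CR}
C.~Ciliberto and F.~Russo.
\newblock Varieties with minimal secant degree and linear systems of maximal dimension on surfaces.
\newblock {\em Adv. Math.}, 200(1):1--50, 2006.

\bibitem[CTS87]{CTS}
J.-L. Colliot-Th\'el\`ene and J.-J. Sansuc.
\newblock La descente sur les vari\'et\'es rationnelles. {II}.
\newblock {\em Duke Math. J.}, 54(2):375--492, 1987.

\bibitem[CTSk87]{CTSk}
J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov.
\newblock {$R$}-equivalence on conic bundles of degree {$4$}.
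\newblock {\em Duke Math. J.}, 54(2):671--677, 1987.

\bibitem[CTSSD87]{CTSSD}
J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc, and P.~Swinnerton-Dyer.
\newblock Intersections of two quadrics and {C}h\^atelet surfaces. {I}.
\newblock {\em J. Reine Angew. Math.}, 373:37--107, 1987.

\bibitem[Poo17]{Poonen}
B.~Poonen.
\newblock {\em Rational points on varieties}, volume 186 of {\em Graduate Studies in Mathematics}.
\newblock American Mathematical Society, 2017.

\bibitem[STZ26]{STZ}
F.~Scavia, Yu. Tschinkel, and Zh. Zhang.
\newblock Stably irrational universal torsors over geometrically rational surfaces, 2026.
\newblock {\tt arXiv:2612.51127}.

\bibitem[TZ26]{TZ}
Yu. Tschinkel and Zh. Zhang.
\newblock Universal torsors over quartic del {P}ezzo surfaces and stable rationality, 2026.
\newblock {\tt arXiv:2608.20029}.

\end{thebibliography}

\end{document}
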